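# The tacnode gap probability by comparison with two Airy determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Yao and Zhang on the large gap asymptotics of the tacnode process, thinned or unthinned, for all parameters and with the same error terms. We write the gap probability as a Gram determinant of two families of Airy functions and show that the families decouple. The two estimates needed come from an integration by parts and from Cauchy's formula. The proof also evaluates the constant left undetermined in the unthinned case. A last section recovers the Hamiltonian representation of Yao and Zhang, with its asymptotics.

## 1. Introduction

Fix $r_1,r_2>0$ and $s_1,s_2,\tau\in\mathbb R$. Let $M$ solve the $4\times4$ tacnode Riemann–Hilbert problem [DKZ, De], normalized as in [YZ, RH problem 2.1]. It has constant jumps on six rays, and at infinity

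$$
M(z)=\Big(I+\frac{M^{(1)}}z+O(z^{-2})\Big)\operatorname{diag}\big((-z)^{-\frac14},z^{-\frac14},(-z)^{\frac14},z^{\frac14}\big)\,\mathsf A\operatorname{diag}\big(e^{-\theta_1+\tau z},e^{-\theta_2-\tau z},e^{\theta_1+\tau z},e^{\theta_2-\tau z}\big). \tag{1}
$$

Here $\theta_1=\frac23r_1(-z)^{3/2}+2s_1(-z)^{1/2}$, $\theta_2=\frac23r_2z^{3/2}+2s_2z^{1/2}$, and $\mathsf A=2^{-1/2}(I-ie_{13}-ie_{31}+ie_{24}+ie_{42})$, with matrix units $e_{jk}$. Let $\widehat M$ be the entire continuation of $M$ from the sector containing $i\mathbb R_+$. The tacnode kernel is

$$
K_{\rm tac}(x,y)=\frac{(0,0,1,1)\,\widehat M(y)^{-1}\widehat M(x)\,(1,1,0,0)^{\mathsf T}}{2\pi i(x-y)}.
$$

For $0\le\gamma\le1$ put

$$
D(s;\gamma)=\det(I-\gamma K_{\rm tac})_{L^2(-s,s)},\qquad F=\ln D,\qquad L(a;\gamma)=\ln\det(I-\gamma K_{\rm Ai})_{L^2(-a,\infty)},
$$

where $K_{\rm Ai}$ is the Airy kernel. Thus $F_{\rm TW}(t)=e^{L(-t;1)}>0$ is the GUE Tracy–Widom distribution function. Set

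$$
\kappa=(r_1^{-2}+r_2^{-2})^{1/3},\qquad
\sigma=\frac2\kappa\Big(\frac{s_1}{r_1}+\frac{s_2}{r_2}-\frac{2\tau^2}{r_1^2+r_2^2}\Big),\qquad
\beta=\frac{\ln(1-\gamma)}{2\pi i}.
$$

**Theorem 1 (large gap asymptotics).** As $s\to\infty$, for $0\le\gamma<1$,

$$
\begin{aligned}
F(s;\gamma)={}&\frac{4i\beta(r_1+r_2)}3s^{3/2}-4i\beta(s_1+s_2)s^{1/2}-3\beta^2\ln s\\
&+2\ln\big(G(1+\beta)G(1-\beta)\big)-\beta^2\ln(64r_1r_2)+O(s^{-1/2}),
\end{aligned}
$$

where $G$ is the Barnes function. For $\gamma=1$,

$$
F(s;1)=-\frac{r_1^2+r_2^2}{12}s^3+\frac{r_1s_1+r_2s_2}2s^2-(s_1^2+s_2^2)s-\frac{\ln s}4+C+O(s^{-1}),
$$

with

$$
C=\frac23\Big(\frac{s_1^3}{r_1}+\frac{s_2^3}{r_2}\Big)+\frac1{12}\ln\frac2{r_1r_2}+2\zeta'(-1)-\ln F_{\rm TW}(\sigma). \tag{2}
$$

We deduce this from a comparison theorem.

**Theorem 2 (decoupling).** Let $a_j=r_j^{2/3}(s-2s_j/r_j)$. There is $c>0$ such that, as $s\to\infty$,

$$
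F(s;\gamma)-L(a_1;\gamma)-L(a_2;\gamma)=
\begin{cases}
O(s^{-1/2}),&0\le\gamma<1,\\
-\ln F_{\rm TW}(\sigma)+O(e^{-cs^{3/2}}),&\gamma=1.
\end{cases}
$$

Both theorems, and all estimates in Sections 2–4, are uniform for $(r_1,r_2,s_1,s_2,\tau)$ in compact subsets of $(0,\infty)^2\times\mathbb R^3$. In the thinned case they are also uniform for $\gamma$ in compact subsets of $[0,1)$. The uniformity in [YZ] must be read in the same way, since the remainder for $\gamma=1$ begins with $(s_1/r_1+s_2/r_2)/(4s)$. The constant $c>0$ may change from line to line.

### Previous results

Theorem 1, with $C$ undetermined, is due to Yao and Zhang [YZ, Theorem 2.4]. Their proof uses three steepest descent analyses of a $4\times4$ Riemann–Hilbert problem, with Bessel, confluent hypergeometric and tacnode parametrices. It also needs the asymptotics of a system of twelve differential equations and several identities for its Hamiltonian. Xu [Xu] extended the thinned result to several intervals by the same method.

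In the symmetric case, Bertola and Cafasso [BC] wrote $D$ as a ratio of determinants with denominator $F_{\rm TW}(\sigma)$. Lemma 3 below is a variant of their idea. Girotti [Gi] proved factorization into two Airy determinants in different regimes, where $\sigma$ or $\tau$ tends to infinity.

### What is new and what is quoted

Theorem 2, formula (2), and the resulting proof of Theorem 1 are, to our knowledge, new. That proof occupies Sections 2–4. It involves no parametrix, Lax pair or Hamiltonian, and no result of [YZ].

Apart from textbook facts on Airy functions and Fredholm determinants [Si], Theorem 2 uses only the explicit formula (6) for the kernel. To pass to Theorem 1 we insert the standard Tracy–Widom tails: as $a\to\infty$,

$$
L(a;1)=-\frac{a^3}{12}-\frac{\ln a}8+\frac{\ln2}{24}+\zeta'(-1)+O(a^{-3/2}), \tag{3}
$$

$$
L(a;\gamma)=\frac{4i\beta}3a^{3/2}-\beta^2\ln(8a^{3/2})+\ln\big(G(1+\beta)G(1-\beta)\big)+O(a^{-1}). \tag{4}
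$$

Formula (3) is [DIK, Theorem 1]; see also [BBD]. Formula (4) is [BB, Theorem 1.2] and holds locally uniformly in $\gamma\in[0,1)$. These earlier theorems, proved by $2\times2$ Riemann–Hilbert methods, concern the Airy kernel alone. Every asymptotic statement about the tacnode kernel is proved here.

Section 5 proves the other theorem of Yao and Zhang, on the Hamiltonian. It is not needed for Theorems 1 and 2.

## 2. The gap probability as a Gram determinant

Let $\mathcal H$ be the real space $L^2(0,\infty)$. We write $f\otimes g$ for the operator with kernel $f(u)g(v)$, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. Put

$$
\alpha_y(u)=\operatorname{Ai}(y+u),\qquad \hat f(y)=\langle\alpha_y,f\rangle .
$$

The Fourier transform of $\operatorname{Ai}$ has modulus one, so $f\mapsto\hat f$ is an isometry from $\mathcal H$ into $L^2(\mathbb R)$. The usual Airy estimates give

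$$
\|\alpha_y\|=O(|y|^{1/4})\quad(y\to-\infty),\qquad \|\alpha_y\|=O(e^{-\frac23y^{3/2}})\quad(y\to+\infty). \tag{5}
$$

**The kernel.** Let $\varepsilon_1=-1$, $\varepsilon_2=1$, $\mu=2\tau/(r_1^2+r_2^2)$ and $\nu=\tau-r_1^2\mu$. Let $A$ be the operator on $\mathcal H$ with kernel $\operatorname{Ai}(u+v+\sigma)$, so that $\det(I-A^2)=F_{\rm TW}(\sigma)$. Define $\psi_j^\pm(x)\in\mathcal H$ by

$$
\psi_j^\pm(x)(u)=\kappa^{1/2}\,m_j^\pm\Big(\varepsilon_jx+\kappa u+\frac{2s_j}{r_j}\Big),\qquad
m_j^\pm(\eta)=r_j^{2/3}e^{\mp r_j^2\mu\eta\pm r_j^4\mu^3/3}\operatorname{Ai}(r_j^{2/3}\eta).
$$

The Ferrari–Vető formula [FV], identified with $K_{\rm tac}$ by Delvaux [De, Proposition 2.3 and Theorem 2.4], reads

$$
e^{-\nu(x-y)}K_{\rm tac}(x,y)=\langle\psi_1^+(x),\psi_1^-(y)\rangle+\big\langle(I-A^2)^{-1}\big(\psi_2^+(x)-A\psi_1^+(x)\big),\ \psi_2^-(y)-A\psi_1^-(y)\big\rangle. \tag{6}
$$

In [De] the time parameter is our $\mu$, the Riemann–Hilbert matrix is $e^{-\nu z}M(z)$, and the parameters are normalized by $r_2=1$, $s_1=r_1^3s_2$. This normalization loses nothing. By (1), a dilation $z\mapsto bz$ and a real translation $z\mapsto z+b$ act on $\widehat M$ as the parameter changes

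$$
(r_j,s_j,\tau)\mapsto(b^{3/2}r_j,b^{1/2}s_j,b\tau)\qquad\text{and}\qquad s_j\mapsto s_j+\varepsilon_jr_jb/2,
$$

up to a constant left factor that cancels in $K_{\rm tac}$. Both changes fix $\sigma$ and transform the two sides of (6) in the same way. Together they bring any parameters to the normalized form.

**The Gram operator.** Define

$$
\varphi_j(x)=r_j^{1/3}\alpha_{y_j(x)},\qquad y_j(x)=r_j^{2/3}\Big(\varepsilon_jx+\frac{2s_j}{r_j}\Big),\qquad
\Phi^\pm(x)=\big(e^{\pm\tau x}\varphi_1(x),\,e^{\mp\tau x}\varphi_2(x)\big),
$$

and, on $\mathcal H\oplus\mathcal H$,

$$
N=\begin{pmatrix}0&N_{12}\\N_{21}&0\end{pmatrix},\qquad
N_{12}=\int_{\mathbb R}e^{-2\tau x}\varphi_1\otimes\varphi_2\,dx,\qquad
N_{21}=\int_{\mathbb R}e^{2\tau x}\varphi_2\otimes\varphi_1\,dx. \tag{7}
$$

By (5), these integrals converge in trace norm.

**Lemma 3.** The kernels of $N_{12}$ and $N_{21}$ are Schwartz functions on $[0,\infty)^2$, and $\det(I+N)=F_{\rm TW}(\sigma)$. Moreover,

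$$
D(s;\gamma)=\frac{\det T}{F_{\rm TW}(\sigma)},\qquad T=I+N-\gamma\int_{-s}^s\Phi^-(x)\otimes\Phi^+(x)\,dx. \tag{8}
$$

*Proof.* Put $\Psi^\pm=(\psi_1^\pm,\psi_2^\pm)$ and $\Omega=\begin{pmatrix}I&A\\A&I\end{pmatrix}$. Then $\det\Omega=F_{\rm TW}(\sigma)$. By block inversion, the right side of (6) is $\langle\Psi^+(x),\Omega^{-1}\Psi^-(y)\rangle$. The identity $\det(I-XY)=\det(I-YX)$ gives

$$
D\cdot\det\Omega=\det\Big(\Omega-\gamma\int_{-s}^s\Psi^-\otimes\Psi^+\,dx\Big). \tag{9}
$$

We next express $A$ as an integral of the same kind. Since $\int_{\mathbb R}e^{p\eta}\operatorname{Ai}(\eta)\,d\eta=e^{p^3/3}$ for $\operatorname{Re}p>0$, we have for large $\operatorname{Re}p$

$$
\int_{\mathbb R}e^{p\eta}m_j^\pm(\eta)\,d\eta=\exp\Big(\frac{p^3}{3r_j^2}\mp\mu p^2+r_j^2\mu^2p\Big).
$$

Multiplying these transforms shows that $(m_1^\mp*m_2^\pm)(\eta)=\kappa^{-1}\operatorname{Ai}\big((\eta-(r_1^2+r_2^2)\mu^2)/\kappa\big)$. At $\eta=\kappa(u+v)+2s_1/r_1+2s_2/r_2$ this says

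$$
A=\int_{\mathbb R}\psi_1^-\otimes\psi_2^+\,dx=\int_{\mathbb R}\psi_2^-\otimes\psi_1^+\,dx. \tag{10}
$$

Insert (10) into the two off-diagonal blocks of $\Omega$. With $\kappa_j=\kappa r_j^{2/3}$, the definitions give

$$
e^{\pm\nu x}\psi_j^\pm(x)(u)=\omega_j(u)^{\pm1}\kappa_j^{1/2}\,\Phi_j^\pm(x)(\kappa_ju),
$$

where $\omega_j$ is the exponential of an affine function of $u$, independent of $x$. The Fredholm series of a kernel is unchanged by conjugation with the $\omega_j$ and by the rescalings $u\mapsto\kappa_ju$. All kernels involved are continuous and of trace class. Hence $\det\Omega=\det(I+N)$, and (9) becomes (8).

Finally, by (10), the kernel of $N_{jk}$ is $\operatorname{Ai}(u/\kappa_j+v/\kappa_k+\sigma)$ times the exponential of an affine function. It is therefore Schwartz. ∎

## 3. Two estimates for the Airy transform

For a Schwartz function $f$ on $[0,\infty)$, let $\|f\|_*=\|f\|+\|f'\|+\|f''\|+\|uf\|$.

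**Lemma 4.** For $y\le-1$ we have $\hat f(y)=O(|y|^{-3/4}\|f\|_*)$.

*Proof.* The Airy equation says $y\alpha_y=(\partial_u^2-u)\alpha_y$. Integrating by parts gives

$$
y\hat f(y)=\langle\alpha_y,f''-uf\rangle-f(0)\operatorname{Ai}'(y)+f'(0)\operatorname{Ai}(y). \tag{11}
$$

Each term on the right is $O(|y|^{1/4}\|f\|_*)$. ∎

The next lemma bounds $\hat f$ on the right by its mass on the left. It is an inequality of Bernstein–Walsh type. Its exponent is the usual $g$-function of the Airy gap problem, which also appears in [YZ].

**Lemma 5.** For $f\in\mathcal H$, $a\in\mathbb R$ and $y>-a$,

$$
\hat f(y)^2\le\frac{\exp\big(-\frac23(2y-a)\sqrt{y+a}\big)}{4\pi(y+a)}\int_{-\infty}^{-a}\hat f(t)^2\,dt .
$$

*Proof.* Both sides are continuous in $f$, so we may assume $f\in C_c^\infty(0,\infty)$. Consider the entire function

$$
g(z)=\hat f(z^2-a)\,e^{\frac23z^3-az}.
$$

For large $z$ with $\operatorname{Re}z>0$, and $u$ in the support of $f$,

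$$
\tfrac23(z^2-a+u)^{3/2}=\tfrac23z^3-az+uz+O(1/z).
$$

Now $\operatorname{Ai}(\xi)e^{\frac23\xi^{3/2}}$ is bounded on $\mathbb C\setminus(-\infty,0]$, and $|e^{-uz}|\le1$. So $g$ is bounded in the right half-plane. By (11), the same argument applied to $f''-uf$ shows that $(z^2-a)g(z)$ is bounded there too.

We may therefore apply Cauchy's formula to $z^{1/2}g(z)$ along the imaginary axis, where the exponential factor has modulus one. For $z>0$, the Cauchy–Schwarz inequality gives

$$
z\,g(z)^2\le\frac1{4\pi^2}\int_{\mathbb R}\frac{dk}{z^2+k^2}\int_{\mathbb R}|k|\,\hat f(-k^2-a)^2\,dk=\frac1{4\pi z}\int_{-\infty}^{-a}\hat f^{\,2}.
$$

Take $z=\sqrt{y+a}$. ∎

## 4. Proofs of Theorems 2 and 1

Let $S=\operatorname{diag}(S_1,S_2)$, where

$$
S_j=I-\gamma\int_{\varepsilon_jx>-s}\varphi_j\otimes\varphi_j\,dx=I-\gamma\int_{-a_j}^\infty\alpha_y\otimes\alpha_y\,dy .
$$

The last integral has kernel $K_{\rm Ai}(u-a_j,v-a_j)$, so $\ln\det S_j=L(a_j;\gamma)$. Because $f\mapsto\hat f$ is an isometry,

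$$
S_j=(1-\gamma)I+\gamma\Pi_j,\qquad\text{where}\quad\langle f,\Pi_jf\rangle=\int_{-\infty}^{-a_j}\hat f^{\,2}=\int_{\varepsilon_jx<-s}\langle\varphi_j(x),f\rangle^2dx. \tag{12}
$$

The operator in (8) splits as

$$
T=S+(1-\gamma)N+\gamma Z. \tag{13}
$$

Here $Z_{jj}=\int_{\varepsilon_jx>s}\varphi_j\otimes\varphi_j\,dx$, and $Z_{12},Z_{21}$ are the integrals (7) restricted to $|x|>s$. By (5), $\|Z\|_1=O(e^{-cs^{3/2}})$. By Lemma 3, Theorem 2 amounts to

$$
\frac{\det T}{\det S}=\begin{cases}\det(I+N)+O(s^{-1/2}),&\gamma<1,\\ 1+O(e^{-cs^{3/2}}),&\gamma=1.\end{cases} \tag{14}
$$

### The case $\gamma<1$

We use that $X\mapsto\det(I+X)$ is Lipschitz on bounded sets in trace norm. By (12), $\|S^{-1}\|\le(1-\gamma)^{-1}$ and

$$
(1-\gamma)S_j^{-1}=I-B_j,\qquad 0\le B_j=\gamma\Pi_jS_j^{-1}\le\frac\gamma{1-\gamma}\Pi_j .
$$

Dropping $Z$ from (13) and taking a Schur complement, we obtain

$$
\frac{\det T}{\det S}=\det\big(I-(I-B_1)N_{12}(I-B_2)N_{21}\big)+O(e^{-cs^{3/2}}). \tag{15}
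$$

Let $n$ be $N_{12}$, $N_{21}$ or one of their adjoints. Its kernel is Schwartz, so Lemma 4 gives

$$
\|B_j^{1/2}n\|_2^2\le\frac\gamma{1-\gamma}\int_0^\infty\!\!\int_{-\infty}^{-a_j}\langle\alpha_y,n(\cdot,v)\rangle^2\,dy\,dv=O\Big(\int_{-\infty}^{-a_j}|y|^{-3/2}dy\Big)=O(s^{-1/2}).
$$

Hence $\|N_{12}B_2N_{21}\|_1$ and $\|N_{21}B_1N_{12}\|_1$ are $O(s^{-1/2})$. The first bound lets us delete $B_2$ in (15). What remains equals $\det(I-N_{21}(I-B_1)N_{12})$, and the second bound lets us delete $B_1$. We arrive at $\det(I-N_{21}N_{12})=\det(I+N)$, with total error $O(s^{-1/2})$.

### The case $\gamma=1$

Now $S_j=\Pi_j$ and $T=S+Z$. If $S_jf=0$, then $\hat f=0$ by (12) and Lemma 5, so $f=0$. Since $I-S_j$ is compact, $S_j$ is invertible. Thus

$$
\frac{\det T}{\det S}=\det(I+E),\qquad E=S^{-1/2}ZS^{-1/2}.
$$

The blocks of $E$ are those of $Z$ with $\varphi_j$ replaced by $\xi_j=S_j^{-1/2}\varphi_j$. Although $\|S^{-1}\|$ is unbounded as $s\to\infty$, we control $\xi_j$ on both sides of the gap.

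**(a)** By (12), $f\mapsto\langle\xi_j(\cdot),f\rangle$ is an isometry from $\mathcal H$ into $L^2(\{\varepsilon_jx<-s\})$.

**(b)** For large $s$ and $\varepsilon_jx\ge s$, we have $\|\xi_j(x)\|\le e^{-c|x|^{3/2}}$. To see this, apply Lemma 5 to $S_j^{-1/2}f$, with $a=a_j$ and $y=y_j(x)$. The integral in the lemma equals $\|f\|^2$ by (12), while

$$
y+a=r_j^{2/3}(|x|+s),\qquad 2y-a=r_j^{2/3}\Big(2|x|-s+\frac{6s_j}{r_j}\Big)\ge\tfrac12r_j^{2/3}|x|.
$$

By (b), $\|E_{jj}\|_1=O(e^{-cs^{3/2}})$. The part of $E_{12}$ coming from $x>s$ is $U^*W$, where $U,W:\mathcal H\to L^2(s,\infty)$ are given by

$$
Uf(x)=\langle\xi_1(x),f\rangle,\qquad Wf(x)=e^{-2\tau x}\langle\xi_2(x),f\rangle .
$$

Here $\|U\|=1$ by (a), and $\|W\|_2=O(e^{-cs^{3/2}})$ by (b). For $x<-s$, exchange the roles of $\xi_1$ and $\xi_2$, keeping the exponential weight in $W$. The block $E_{21}$ is treated in the same way.

Thus $|\operatorname{tr}E|+\|E\|_2=O(e^{-cs^{3/2}})$. Since $|\operatorname{tr}E^n|\le\|E\|_2^n$ for $n\ge2$,

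$$
\ln\det(I+E)=\sum_{n\ge1}\frac{(-1)^{n-1}}n\operatorname{tr}E^n=O(e^{-cs^{3/2}}).
$$

This proves (14), and with it Theorem 2. ∎

### Proof of Theorem 1

Insert (3) and (4) into Theorem 2, and use

$$
a_j^{3/2}=r_js^{3/2}-3s_js^{1/2}+O(s^{-1/2}),\qquad \ln a_j=\ln s+\tfrac23\ln r_j+O(s^{-1}),
$$

$$
-\frac{a_j^3}{12}=-\frac{r_j^2}{12}s^3+\frac{r_js_j}2s^2-s_j^2s+\frac{2s_j^3}{3r_j}.
$$

Summing over $j=1,2$ gives both expansions and the value (2). ∎

## 5. The Hamiltonian theorem

A tilde denotes the exchange $(r_1,s_1)\leftrightarrow(r_2,s_2)$. Put

$$
\Lambda=i(r_1e_{31}-r_2e_{42}),\qquad J=e_{12}+e_{21}-e_{34}-e_{43}.
$$

Given functions $p_k,q_k$ for $1\le k\le6$, write $q=(q_1,\dots,q_4)^{\mathsf T}$, $p=(p_1,\dots,p_4)$, $\check q=J\tilde q$ and $\check p=\tilde pJ$. Following [YZ], define

$$
A_0=\begin{pmatrix}
p_5+\tau&-ir_2q_6&ir_1&0\\
ir_1\tilde q_6&-\tilde p_5-\tau&0&ir_2\\
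ir_1q_5-is_1&-\tilde p_6&-p_5+\tau&-ir_1q_6\\
-p_6&ir_2\tilde q_5-is_2&ir_2\tilde q_6&\tilde p_5-\tau
\end{pmatrix},
$$

$$
H=p(\Lambda s+A_0)q+\check p(\Lambda s-A_0)\check q+\frac{(p\check q)(\check pq)}s .
$$

The system of [YZ] is

$$
q_k'=\frac{\partial H}{\partial p_k},\qquad p_k'=-\frac{\partial H}{\partial q_k}\quad(1\le k\le6),\qquad pq=0, \tag{16}
$$

where variables with a tilde are held fixed in the partial derivatives.

**Theorem 6** ([YZ, Theorem 2.3]). For $\gamma\in[0,1]$, system (16) has a solution on $(0,\infty)$ such that $F(s;\gamma)=\int_0^sH(t)\,dt$ and $H(s)=O(1)$ as $s\to0$. As $s\to\infty$, for $\gamma=1$,

$$
H=-\frac{r_1^2+r_2^2}4s^2+(r_1s_1+r_2s_2)s-s_1^2-s_2^2-\frac1{4s}+O(s^{-2}).
$$

For $\gamma<1$,

$$
H=2i\beta(r_1+r_2)s^{1/2}-2i\beta(s_1+s_2)s^{-1/2}-\frac{6\beta^2+i\beta(\cos2\vartheta_1+\cos2\vartheta_2)}{2s}+O(s^{-3/2}),
$$

where $\vartheta_j=\frac23r_js^{3/2}-2s_js^{1/2}+i\beta\ln(8r_js^{3/2})+\arg\Gamma(1+\beta)$.

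We have dropped an immaterial $O(1/s)$ term from the phases and corrected two misprints in the arXiv version of [YZ]; compare [Xu]. There, $2s_1s$ in the phase should be $2s_1s^{1/2}$, and $\tilde p_6$ in the written-out equation for $p_4'$ should be $\tilde p_5$.

### 5.1. The differential equations

We use the commutator method of [IIKS, TW]. As a gap probability, $D$ is nonincreasing in $s$, and by (14) it is positive for large $s$. So $I-\mathcal K$ is invertible on every $L^2(-s,s)$, where

$$
\mathcal K(x,y)=\gamma K_{\rm tac}(x,y)=\frac{h(y)f(x)}{x-y},\qquad f=\widehat M\,(1,1,0,0)^{\mathsf T},\qquad h=\frac\gamma{2\pi i}(0,0,1,1)\widehat M^{-1}.
$$

We need two standard properties of $M$ [DKZ, De]. First, (1) and Liouville's theorem give

$$
\widehat M'=(\Lambda z+\Lambda_0+[M^{(1)},\Lambda])\widehat M,
$$

where $\Lambda_0$ is $A_0$ with all the $p$'s and $q$'s set to zero. Hence $(\partial_x+\partial_y)\mathcal K=h(y)\Lambda f(x)$.

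Second, $M(-z)=J\widetilde M(z)J$. In the sector containing $-i\mathbb R_+$, the matrix $M$ differs from $\widehat M$ by a right factor $\begin{pmatrix}I&*\\0&I\end{pmatrix}$, which does not affect $f$ or $h$. So

$$
f(-x)=J\tilde f(x),\qquad h(-x)=-\tilde h(x)J,\qquad M^{(1)}=-J\widetilde M^{(1)}J. \tag{17}
$$

Let $Q=(I-\mathcal K)^{-1}f$ and $P=(I-\mathcal K^{\mathsf T})^{-1}h$, componentwise, and put $V=\int_{-s}^sQh=\int_{-s}^sfP$. Let $R$ be the kernel of $(I-\mathcal K)^{-1}\mathcal K$. Commuting $(I-\mathcal K)^{-1}$ with multiplication by $x$ gives

$$
R(x,y)=\frac{P(y)Q(x)}{x-y},\qquad P(x)Q(x)=0,\qquad (I-\mathcal K)^{-1}(xf)=(x-V)Q.
$$

Put $X=M^{(1)}+V$ and define

$$
\begin{gathered}
q=Q(s),\qquad p=-P(s),\qquad q_5=X_{33}-X_{11},\qquad q_6=X_{14},\\
p_5=ir_1X_{13},\qquad p_6=-ir_1X_{43}-ir_2X_{21}.
\end{gathered}
$$

Then $pq=0$. By (17), $Q(-s)=\check q$, $P(-s)=\check p$ and $X=-J\widetilde XJ$. The last relation shows, entry by entry, that $A_0=\Lambda_0+[X,\Lambda]$.

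Differentiate $Q=f+\mathcal KQ$ in $x$, integrating by parts, and also in $s$. This gives

$$
\begin{aligned}
\partial_xQ&=(\Lambda x+A_0)Q-R(x,s)q+R(x,-s)\check q,\\
\partial_sQ&=R(x,s)q+R(x,-s)\check q .
\end{aligned} \tag{18}
$$

In the same way,

$$
\partial_xP=-P(\Lambda x+A_0)+R(s,x)p+R(-s,x)\check p,\qquad \partial_sP=-R(s,x)p+R(-s,x)\check p .
$$

Since $R(s,-s)=\check pq/(2s)$ and $R(-s,s)=p\check q/(2s)$, it follows that

$$
q'=\Big(\Lambda s+A_0+\frac{\check q\check p}s\Big)q,\qquad p'=-p\Big(\Lambda s+A_0+\frac{\check q\check p}s\Big),\qquad X'=\check q\check p-qp .
$$

The first two equations are (16) for $k\le4$. The part of $H$ containing $A_0$ is $-\operatorname{tr}\big(A_0(\check q\check p-qp)\big)$, so the third gives (16) for $k=5,6$.

Finally, $R(x,x)=P(x)\partial_xQ(x)$, and (18) yields

$$
F'(s)=-R(s,s)-R(-s,-s)=H(s).
$$

As $s\to0$, this tends to $-2\gamma K_{\rm tac}(0,0)$, and $F(0)=0$. This proves the first sentence of Theorem 6.

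### 5.2. The derivative of the Airy determinant

Let $b=\sqrt\gamma\,\alpha_{-a}$, and let $k$ be the operator on $\mathcal H$ with kernel $\int_0^\infty b(u+z)b(v+z)\,dz$. Put

$$
\rho=(I-k)^{-1},\qquad w(a)=(\rho b)(0),\qquad \ell=-\partial_aL .
$$

A dot denotes $\partial_a$. By [TW], $w$ is the Painlevé II solution with $w\sim\sqrt\gamma\operatorname{Ai}(-a)$ as $a\to-\infty$, and

$$
\ddot w=-aw+2w^3,\qquad \ell=\dot w^2+aw^2-w^4,\qquad\dot\ell=w^2. \tag{19}
$$

We quote the classical Hastings–McLeod and Ablowitz–Segur asymptotics as $a\to+\infty$ ([HM, DZ], in the form recorded in [BIP, §1]):

$$
w=\sqrt{a/2}\,\Big(1-\frac1{8a^3}+O(a^{-6})\Big)\quad(\gamma=1),\qquad w=d\,a^{-1/4}\cos\chi+O(a^{-1})\quad(\gamma<1). \tag{20}
$$

Here $d^2=-2i\beta$ and $\chi=\frac23a^{3/2}+i\beta\ln(8a^{3/2})+\arg\Gamma(1+\beta)-\frac\pi4$.

For $\gamma=1$, integrate $\dot\ell=w^2$. The integration constant vanishes by (3), so

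$$
\ell=\frac{a^2}4+\frac1{8a}+O(a^{-4}). \tag{21}
$$

For $\gamma<1$, (19) shows that the $O(a^{-1})$ remainder in (20) has bounded second derivative. Taylor's formula with step $a^{-1/2}$ then gives $\dot w=-d\,a^{1/4}\sin\chi+O(a^{-1/2})$. In particular $a^{-1/2}\ell\to d^2$. Also, by (19),

$$
\frac{d}{da}\Big(a^{-1/2}\ell+\tfrac12a^{-3/2}w\dot w\Big)=\tfrac32a^{-3/2}w^4-\tfrac34a^{-5/2}w\dot w .
$$

Integrate from $a$ to $\infty$. The mean of $\cos^4$ is $3/8$, and the oscillating terms integrate to $O(a^{-3})$. We obtain

$$
\ell=d^2a^{1/2}+\frac{d^2\sin2\chi}{4a}-\frac{3d^4}{8a}+O(a^{-7/4}). \tag{22}
$$

We also need the analogue of Lemma 4 for $\rho b$. Identity (25) in its proof is a resolvent form of the Painlevé II Lax pair; compare [BLS].

**Lemma 7.** For fixed $\gamma<1$ and Schwartz $f$, we have $\langle f,\rho b\rangle=O(a^{-3/4}\|f\|_*)$ as $a\to\infty$.

*Proof.* Write

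$$
Q_0=\rho b,\quad R_0=\rho k(\cdot,0),\quad \phi=\rho f,\quad m(f)=\langle f,Q_0\rangle,\quad g(f)=\phi(0).
$$

We have $(\partial_u+\partial_v)k=-b\otimes b$. Differentiating $\phi=f+k\phi$ therefore gives

$$
\phi'=\rho f'-m(f)Q_0+g(f)R_0. \tag{23}
$$

Pair this with $f$, integrate by parts, and use $\langle f,R_0\rangle=g(f)-f(0)$. The result is

$$
g(f)^2=m(f)^2-2\langle f',\rho f\rangle. \tag{24}
$$

Since $\dot k=b\otimes b$ and $\dot b=-b'$, we have $\dot Q_0=m(b)Q_0-\rho b'$. By (23) with $f=b$, it follows that $\dot w=wR_0(0)-Q_0'(0)$.

Next, $\mathcal D=\partial_u^2-u+a$ satisfies $\mathcal Db=0$ and $\mathcal D_uk=\mathcal D_vk$. Applying it to $f=\phi-k\phi$ and integrating by parts gives

$$
\mathcal Df=(I-k)\mathcal D\phi-\phi'(0)k(\cdot,0)+\phi(0)\partial_vk(\cdot,0).
$$

Pair this with $Q_0=b+kQ_0$, using $\langle\mathcal D\phi,b\rangle=\phi(0)b'(0)-\phi'(0)b(0)$. We get $m(\mathcal Df)=\phi(0)Q_0'(0)-\phi'(0)w$. Substituting $\phi'(0)$ from (23) yields

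$$
(w^2-a)\,m(f)=m(f''-uf)+\dot w\,g(f)+w\,g(f'). \tag{25}
$$

Now $\|\rho\|\le(1-\gamma)^{-1}$, so $\|Q_0\|=O(a^{1/4})$ by (5). By (24),

$$
|g(f)|\le|m(f)|+O(\|f\|_*),\qquad g(f')=O(a^{1/4}\|f\|_*).
$$

Since $w=O(a^{-1/4})$ and $\dot w=O(a^{1/4})$, (25) gives $a|m(f)|=O\big(a^{1/4}(\|f\|_*+|m(f)|)\big)$. The lemma follows. ∎

### 5.3. Asymptotics of $H$

The case $\gamma=0$ is trivial, so let $\gamma>0$. We claim that Theorem 2 can be differentiated:

$$
H(s)+\sum_{j=1}^2r_j^{2/3}\ell(a_j)=\begin{cases}O(s^{-3/2}),&\gamma<1,\\O(e^{-cs^{3/2}}),&\gamma=1.\end{cases} \tag{26}
$$

Differentiating $\ln\det T$ and $\ln\det S_1$ gives

$$
H=-\gamma\sum_{x=\pm s}\langle\Phi^+(x),T^{-1}\Phi^-(x)\rangle,\qquad r_1^{2/3}\ell(a_1)=\gamma\langle\varphi_1(s),S_1^{-1}\varphi_1(s)\rangle .
$$

By symmetry, it suffices to compare the term $x=s$ with the second expression.

For $\gamma=1$, write $T^{-1}=S^{-1/2}(I+E)^{-1}S^{-1/2}$. By Section 4, $\|E\|$ and $\|\xi_2(s)\|$ are $O(e^{-cs^{3/2}})$. By (21), $\|\xi_1(s)\|^2=O(s^2)$. Hence

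$$
\langle\Phi^+(s),T^{-1}\Phi^-(s)\rangle=\|\xi_1(s)\|^2+O(e^{-cs^{3/2}}),
$$

as required.

For $\gamma<1$, the norm of $T^{-1}$ stays bounded as $s\to\infty$. This follows from (13), (14) and the standard inequality $|\det(I+B)|\,\|(I+B)^{-1}\|\le e^{\|B\|_1}$. We may therefore discard the component $\varphi_2(s)=O(e^{-cs^{3/2}})$ of $\Phi^\pm(s)$, after which the factors $e^{\pm\tau s}$ cancel. With $Y=(1-\gamma)N+\gamma Z$ we have

$$
T^{-1}=S^{-1}-S^{-1}YS^{-1}+S^{-1}YT^{-1}YS^{-1}.
$$

Put $\eta=(S_1^{-1}\varphi_1(s),0)$, so that $\|\eta\|=O(s^{1/4})$. The difference to be estimated is

$$
-\langle\eta,Y\eta\rangle+\langle Y^*\eta,T^{-1}Y\eta\rangle .
$$

The terms containing $Z$ are $O(e^{-cs^{3/2}})$, and $\langle\eta,N\eta\rangle=0$ because $N$ is off-diagonal. Lemma 7, applied to the rows and columns of the Schwartz kernels $N_{jk}$, gives $\|N\eta\|+\|N^*\eta\|=O(s^{-3/4})$. The difference is thus $O(s^{-3/2})$, which proves (26).

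Finally, insert (21) and (22) into (26). Since $d^2=-2i\beta$ and $\chi(a_j)=\vartheta_j-\frac\pi4+O(s^{-1/2})$, we obtain the two expansions in Theorem 6. ∎
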